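# The dimension of asymptotic cones, from the definitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dydak and Higes proved that every asymptotic cone $Y$ of a metric space $X$ satisfies $\dim Y\le\dim_{AN}Y\le\operatorname{asdim}_{AN}X$. We give a short proof of both inequalities that quotes no theorem of dimension theory or metric geometry. The second inequality follows from the pigeonhole principle, one scale at a time and with no loss in the control constant. The first follows by labelling a sequence of covers.

## 1. The theorem

Balls $B(x,r)$ are open. An **$(n,C)$-cover at scale $r$** of a metric space is a cover by sets of diameter at most $Cr$ such that every ball of radius $r$ meets at most $n+1$ of them. We consider three dimensions of a metric space $Z$. Each is the least integer $n\ge 0$ with the stated property, or $\infty$ if there is none.

- The *Assouad–Nagata dimension* $\dim_{AN}Z$: for some $C>0$, there are $(n,C)$-covers of $Z$ at all scales $r>0$.
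- The *asymptotic Assouad–Nagata dimension* $\operatorname{asdim}_{AN}Z$: for some $C>0$, there are $(n,C)$-covers of $Z$ at all sufficiently large scales.
- The *covering dimension* $\dim Z$: every open cover of $Z$ is refined by an open cover in which each point lies in at most $n+1$ members.

Let $\omega$ be a non-principal ultrafilter on an arbitrary infinite set $I$. A statement holds for *almost every* (a.e.) $i$ if it holds on a set belonging to $\omega$. Recall that $\omega$ is closed under finite intersections, and that if a finite union of sets belongs to $\omega$, then one of the sets does.

Let $(X,\rho)$ be a metric space. Take points $c_i\in X$ and numbers $d_i>0$ with $\lim_\omega 1/d_i=0$. The *asymptotic cone* $\operatorname{Cone}_\omega(X,c,d)$ consists of the families $x=(x_i)_{i\in I}$ in $X$ for which $\rho(x_i,c_i)/d_i$ is bounded, with the distance
$$\rho_\omega(x,z)=\lim_\omega\frac{\rho(x_i,z_i)}{d_i}.$$
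Families at distance zero are identified, and $[x]$ denotes the class of $x$.

**Theorem** (Dydak–Higes [3, Corollary 4.3]). *For every metric space $X$ and every asymptotic cone $Y=\operatorname{Cone}_\omega(X,c,d)$,*
$$\dim Y\ \le\ \dim_{AN}Y\ \le\ \operatorname{asdim}_{AN}X .$$

### Previous work

Dranishnikov and Smith [2] bounded the covering dimension of separable subsets of $Y$ by $\operatorname{asdim}_{AN}X$ when $X$ is proper, $d_i=i$, and $\omega$ is an exponential ultrafilter on $\mathbb N$.

The only published proof of the full theorem that I know is that of [3]; see also the account in [5]. It passes through the *$n$-dimensional Nagata property*, a condition on finite configurations of points, in six steps.

1. Change the metric of $X$ at small scales so that $\dim_{AN}$ and $\operatorname{asdim}_{AN}$ agree.
2. Apply Assouad's remetrization theorem [1, Proposition 2.2]. It gives a bi-Lipschitz equivalent metric, some power of which has the Nagata property.
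3. Show that the Nagata property passes to asymptotic cones.
4. Recover covers of the new cone from maximal separated sets.
5. Return to the original cone, using the invariance of $\dim_{AN}$ under bi-Lipschitz maps and powers of the metric [6].
6. Quote the inequality $\dim\le\dim_{AN}$ from Lang and Schlichenmaier [6, Proposition 2.2].

The inequality in step 6 goes back to Assouad and Nagata. In [6] it is deduced from a further result, Vopěnka's characterization of the covering dimension of metric spaces [8].

Later, Le Donne and Rajala [7, Proposition 2.18] proved a related bound for pointed Gromov–Hausdorff limits. Their proof uses a decomposition into annuli and a quantitative union theorem, and it worsens the control constant.

### What is new

The contribution of this note is the proof.

- **Proposition 1 replaces steps 1–5** by a single pigeonhole argument, about as long as step 3 alone. The metric is never changed, and neither the Nagata property nor Assouad's theorem appears. The conclusion is also more precise, since the cone inherits the same constant $C$.
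- **Proposition 2 proves step 6 directly**, by writing down the required refinement. Vopěnka's theorem is not needed.

The underlying ideas are classical. Proposition 1 is a transfer argument of the kind used in Łoś's theorem, applied to the covers themselves. It may have been noticed by experts, but I know of no written account. In Proposition 2, the initial sequence of covers is that of [6]. The rest streamlines the device of parent maps and stopping levels from the textbook proof of Vopěnka's theorem (see [4]).

## 2. Covers pass to the cone

**Proposition 1.** *If $X$ has $(n,C)$-covers at all sufficiently large scales, then $Y=\operatorname{Cone}_\omega(X,c,d)$ has $(n,C)$-covers at all scales.*

*Proof.* Fix $r>0$. Since $\lim_\omega 1/d_i=0$, for a.e. $i$ there is an $(n,C)$-cover $\mathcal A_i$ of $X$ at scale $rd_i$. For the remaining $i$, put $\mathcal A_i=\{X\}$. For each family $A=(A_i)$ with $A_i\in\mathcal A_i$, let
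$$L(A)=\{\,y\in Y:\ y\text{ has a representative }x\text{ with }x_i\in A_i\text{ for a.e. }i\,\}.$$
These sets cover $Y$, because each $\mathcal A_i$ covers $X$. They have diameter at most $Cr$, because $\operatorname{diam}A_i\le Crd_i$ for a.e. $i$.

Suppose that a ball $B([z],r)$ meets $L(A^0),\dots,L(A^{n+1})$. We must show that two of these sets coincide. For each $j$ there is a family $x^j$ such that
$$x^j_i\in A^j_i\quad\text{and}\quad\rho(x^j_i,z_i)<rd_i\qquad\text{for a.e. }i .$$
So for a.e. $i$ the ball $B(z_i,rd_i)$ meets all of $A^0_i,\dots,A^{n+1}_i$. It meets at most $n+1$ members of $\mathcal A_i$, so $A_i^j=A_i^l$ for some pair $j<l$. There are finitely many pairs, so one pair works for a.e. $i$. For that pair, $L(A^j)=L(A^l)$. ∎

## 3. From covers to covering dimension

Cones need not be locally compact or separable, and an open cover need not have a Lebesgue number. We therefore let each point use its own scale.

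**Proposition 2.** *If a metric space $Z$ has $(n,C)$-covers at all scales, then $\dim Z\le n$.*

*Proof.* **A sequence of open covers.** For $k\ge0$ put $r_k=(C+3)^{-k}$. Take an $(n,C)$-cover at scale $r_k$, and let $\mathcal U_k$ consist of the open $r_k$-neighbourhoods of its nonempty members. A point $z$ lies in the $r_k$-neighbourhood of a set exactly when $B(z,r_k)$ meets that set. Hence each point lies in at most $n+1$ members of $\mathcal U_k$.

Every ball of radius $r_k$ lies in a member of $\mathcal U_k$, and every member of $\mathcal U_k$ has diameter at most $(C+2)r_k$. For $k\ge1$ this bound is less than $r_{k-1}$, so each $U\in\mathcal U_k$ lies in some member of $\mathcal U_{k-1}$. Choose one and call it the *parent* of $U$. Members of different levels $k$ are treated as distinct, even if they are equal as sets.

**Labels.** Let $\mathcal V$ be an open cover of $Z$. By induction on $k$, label each $U\in\mathcal U_k$ that lies in some member of $\mathcal V$ with one such member, subject to one rule:

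> If the parent of $U$ is labelled, then $U$ receives the same label.

This is possible because $U$ lies in its parent.

Let $G_k$ be the open set of points having a neighbourhood that meets no unlabelled member of $\mathcal U_k$. Every point $z$ lies in some $G_k$. Indeed, if $B(z,2\varepsilon)\subset V\in\mathcal V$ and $(C+2)r_k<\varepsilon$, then each member of $\mathcal U_k$ meeting $B(z,\varepsilon)$ lies in $V$ and so is labelled. Let $k(z)$ be the least $k$ with $z\in G_k$.

**The refinement.** For $V\in\mathcal V$ put
$$W_V=\{\,z\in Z:\ z\text{ lies in a member of }\mathcal U_{k(z)}\text{ with label }V\,\}\ \subset\ V .$$
Each point $z$ lies in at least one and at most $n+1$ members of $\mathcal U_{k(z)}$, and all of these are labelled. So $z\in W_V$ for at least one and at most $n+1$ sets $V$.

It remains to show that $W_V$ is open. Let $z\in W_V$, put $k=k(z)$, and choose $U\in\mathcal U_k$ with label $V$ and $z\in U$. We claim that the open neighbourhood $U\cap G_k$ of $z$ lies in $W_V$.

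Let $w\in U\cap G_k$. Then $k(w)\le k$, so $U$ has an ancestor $U'\in\mathcal U_{k(w)}$, possibly $U$ itself. The set $U'$ contains the point $w\in G_{k(w)}$, so it is labelled. By the rule, its label is that of its descendant $U$, namely $V$. Thus $w\in W_V$. ∎

The refinement is indexed by $\mathcal V$, so it is finite whenever $\mathcal V$ is. The proof therefore applies equally if $\dim$ is defined using finite covers.

**Proof of the Theorem.** Each inequality is trivial if its right side is infinite. Otherwise, Proposition 2 with $Z=Y$ and $n=\dim_{AN}Y$ gives the first, and Proposition 1 with $n=\operatorname{asdim}_{AN}X$ gives the second. ∎

## 4. Two remarks

Neither remark is needed for the theorem.

**Arbitrary ultralimits.** The proof of Proposition 1 never compares different scales, and never uses that the spaces $(X,\rho/d_i)$ are rescalings of one space. It therefore proves the following statement. If a.e. member of a family of pointed metric spaces has an $(n,C)$-cover at one given scale $r$, then so does their ultralimit. In particular, to get $\dim Y\le\dim_{AN}Y\le n$, it suffices to have a constant $C$ such that, for each $r>0$, the space $X$ has an $(n,C)$-cover at scale $rd_i$ for a.e. $i$.

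**The definition by colours.** Dydak and Higes also state an equivalent definition of Assouad–Nagata dimension. At scale $r$, it asks for a decomposition into $n+1$ sets such that every finite chain inside one set, with steps shorter than $r$, has its endpoints at distance at most $Kr$.

This condition also passes directly to the cone, with the same $K$. For a.e. $i$, take such a decomposition $X=X^0_i\cup\dots\cup X^n_i$ at scale $rd_i$, and define $L(X^j)$ by the formula in Section 2. The sets $L(X^0),\dots,L(X^n)$ cover $Y$, since for each family $x$ there is one index $j$ with $x_i\in X^j_i$ for a.e. $i$. A finite chain in $L(X^j)$ with steps shorter than $r$ is represented, for a.e. $i$, by a chain in $X_i^j$ with steps shorter than $rd_i$. Its endpoints are therefore at distance at most $Kr$.

## References

Statement numbers for [3], [6] and [7] refer to the arXiv versions.

1. P. Assouad, *Sur la distance de Nagata*, C. R. Acad. Sci. Paris Sér. I Math. **294** (1982), 31–34.
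2. A. N. Dranishnikov and J. Smith, *On asymptotic Assouad–Nagata dimension*, Topology Appl. **154** (2007), 934–952.
3. J. Dydak and J. Higes, *Asymptotic cones and Assouad–Nagata dimension*, Proc. Amer. Math. Soc. **136** (2008), 2225–2233; arXiv:math/0610338.
4. R. Engelking, *Theory of Dimensions, Finite and Infinite*, Heldermann, Lemgo, 1995.
5. J. Higes, *Assouad–Nagata dimension of locally finite groups and asymptotic cones*, arXiv:0711.1512.
6. U. Lang and T. Schlichenmaier, *Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions*, Int. Math. Res. Not. (2005), no. 58, 3625–3655; arXiv:math/0410048.
7. E. Le Donne and T. Rajala, *Assouad dimension, Nagata dimension, and uniformly close metric tangents*, Indiana Univ. Math. J. **64** (2015), 21–54; arXiv:1306.5859.
8. P. Vopěnka, *Remarks on the dimension of metric spaces* (in Russian), Czechoslovak Math. J. **9** (1959), 519–522.
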